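\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Fibered faces that no taut branched surface spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oertel asked whether each face of the Thurston norm ball is spanned by a single taut branched surface. We use the dual graph of a cooriented branched surface to settle the remaining, fibered, case in the negative. Every fibered face of a closed hyperbolic $3$-manifold lifts, in some finite cover, into a fibered face that no taut branched surface spans. We also show that the number of taut branched surfaces needed to carry the fibers of this one face is unbounded as the cover varies. The obstruction is a Helly property of carried planes, which fails for three surfaces meeting along a singular orbit of the suspension flow.
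\end{abstract}

\maketitle

\section{Introduction}

Branched surfaces reduce the study of norm-minimising surfaces in a $3$-manifold to finitely many systems of linear equations. This paper shows that one such system need not suffice to describe a fibered face of the Thurston norm, and that this happens in every commensurability class of closed hyperbolic $3$-manifolds.

Let $M$ be a closed oriented hyperbolic $3$-manifold. The \emph{Thurston norm} $x(a)$ of an integral class $a\in H_2(M)$ is the least value of $-\chi(S)$ over the embedded oriented surfaces $S$ without sphere components that represent $a$. A surface is \emph{taut} if it attains this value and no nonempty union of its components is null-homologous. The unit ball of $x$ is a polyhedron. The classes of fibers of fibrations over the circle are the primitive integral points in the open cones over certain top-dimensional faces, the \emph{fibered faces}. We write $C(\sigma)$ for the closed cone over a face $\sigma$. For a fibered face, this cone is cut out by an Euler class.

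\begin{theorem}[Thurston \cite{Thu}]\label{thm: thurston}
Let $e$ be the Euler class of the tangent planes to a fibration belonging to the fibered face $\sigma$. Then $-\langle e,a\rangle\le x(a)$ for every $a\in H_2(M;\R)$, with equality if and only if $a\in C(\sigma)$.
\end{theorem}

A cooriented branched surface is \emph{taut} if every surface it carries is taut. Carried surfaces can be added, and their Euler characteristics add, so the classes carried by a taut branched surface lie in the cone over a single face. Let us say that a family of branched surfaces \emph{spans} $\sigma$ if every nonzero integral class of $C(\sigma)$ has a positive multiple carried by a member of the family. Oertel proved that finitely many taut branched surfaces span all the faces, and he asked whether one for each face is enough \cite{Oer}. Sterba-Boatwright gave a counterexample, but the face in it is not fibered \cite{SB}. This left the following case.

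\begin{question}[Oertel; see \cite{Mos,Lan18}]\label{q: oertel}
Is every fibered face of a closed hyperbolic $3$-manifold spanned by a taut branched surface?
\end{question}

The known results are positive. Mosher constructed such a branched surface when every vertex of the face pairs positively with every singular orbit of the suspension flow \cite{Mos}. Landry allowed up to two exceptional vertices at each singular orbit, which covers all manifolds with $b_1\le 3$ \cite{Lan18}. As far as we know, the general case has remained open.

\bigskip

We answer Question \ref{q: oertel} in the negative, in a strong form. If $M'\to M$ is a finite cover, the pullback of $C(\sigma)$ lies in the cone over a fibered face of $M'$, which we denote by $\sigma'$.

\begin{theorem}\label{thm: main}
Let $\sigma$ be a fibered face of a closed oriented hyperbolic $3$-manifold $M$, and let $N\ge 1$. There is a finite cover $M'\to M$ such that no family of $N$ taut branched surfaces spans $\sigma'$. In fact, for any such family, some fiber in $C(\sigma')$ has no multiple carried by a member of the family.
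\end{theorem}

By Agol's virtual fibering theorem \cite{Ago13}, every closed hyperbolic $3$-manifold therefore has a finite cover that is a counterexample. Liu obtained a result of the same shape for the Euler class one conjecture \cite{Liu}.

Our starting point is the work of Cigna \cite{Cig}. There, the directed graph $\Gamma(\B)$ dual to a cooriented branched surface $\B$ is used to compute the Euler class, one sector at a time, and to decide which classes $\B$ carries. We follow directed paths of $\Gamma(\B)$ in the universal cover. This yields a Helly property for the half-spaces bounded by carried planes (Proposition \ref{prop: helly}).

The property can fail along a singular orbit of the suspension flow. A taut surface may run across such an orbit from one quadrant to a non-adjacent one, so that in a transverse disk it looks like a chord. We single out three chords that cross pairwise. In Definition \ref{def: chord} we give a homological condition forcing every taut representative of a class to contain one of them.

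\bigskip

\noindent\textbf{Theorem \ref{thm: obstruction}.} \textit{Let $S_1,S_2,S_3$ be taut surfaces such that $[S_j]$ has the $j$-th chord at $z$. A cooriented branched surface that carries all three also carries a nonempty null-homologous surface.}

\bigskip

We then produce such classes in finite covers. They are represented by surfaces built with the cut-and-cross-join technique of Cooper, Long and Reid \cite{CLR}, and an Euler class count places them in the fibered cone. Combining Theorem \ref{thm: main} with Cigna's Combinatorial Transverse Surface Theorem gives the following consequence.

\bigskip

\noindent\textbf{Corollary \ref{cor: cycles}.} \textit{Let $M'$ be given by Theorem \ref{thm: main}. Let $\B\subset M'$ be a cooriented branched surface with generic branching locus, whose exterior is a union of product balls, and which fully carries a taut foliation. Then some directed cycle of $\Gamma(\B)$ lies outside the cone in $H_1(M';\R)$ spanned by the closed orbits of the suspension flow.}

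\bigskip

Our covers come from separability theorems, so we do not obtain an explicit example. Nor do we characterise the faces that are spanned.

\begin{question}
Is there a counterexample to Question \ref{q: oertel} with $b_1=4$?
\end{question}

\bigskip

\noindent\textbf{Structure of the paper.} In Section \ref{sec: branched} we recall branched surfaces and their dual graphs, and we prove the Helly property. Section \ref{sec: flows} collects what we need about suspension flows. In Section \ref{sec: chords} we define chords and prove Theorem \ref{thm: obstruction}. In Section \ref{sec: covers} we construct classes with chords and prove Theorem \ref{thm: main}. Section \ref{sec: previous} compares the result with earlier work and contains Corollary \ref{cor: cycles}.

\bigskip

\noindent\textbf{Notation.} Throughout, $M$ is a closed connected oriented hyperbolic $3$-manifold, and $G=\pi_1(M)$ acts on $\wt M=\mathbb H^3$. Covers are connected. Surfaces in $M$ are closed and oriented, hence cooriented. We identify $H_2(M)$ with $H^1(M)$, so that $a(g)$ counts with sign the crossings of a loop $g$ through a surface representing $a$. A taut surface is incompressible. A \emph{lift} of it is a component of its preimage in $\wt M$. This is a properly embedded plane whose complement has two components, its \emph{positive} and \emph{negative sides}.

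\section{Branched surfaces and dual graphs}\label{sec: branched}

A branched surface $\B\subset M$ has a neighbourhood $N(\B)$ fibered by intervals, and it is \emph{cooriented} if these intervals are coherently oriented. A surface is \emph{carried} by $\B$ if, after an isotopy, it lies in the interior of $N(\B)$ and is positively transverse to the intervals. Carried surfaces correspond to systems of nonnegative integer weights on the sectors that satisfy the branch equations. The \emph{regions} of $\B$ are the components of the closure of $M-N(\B)$. Every interval begins and ends on a region.

\begin{definition}[Dual graph]
The \emph{dual graph} $\Gamma(\B)$ has a vertex for each region and an edge for each sector. The edge is an interval of $N(\B)$ over an interior point of the sector, directed by the coorientation.
\end{definition}

A directed graph is \emph{strongly connected} if there is a directed path from any vertex to any other. The next lemma is a version of \cite[Lemma 7.1]{Cig}.

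\begin{lemma}\label{lemma: strongly connected}
Suppose that $\B$ is cooriented and carries no nonempty null-homologous surface. Then the dual graph of the preimage of $\B$ in any finite cover of $M$ is strongly connected.
\end{lemma}

\begin{proof}
Let $\mathbf 1$ be the indicator function of the set of vertices of $\Gamma(\B)$ that can be reached from a given one. Give each sector the weight $\mathbf 1(\text{head})-\mathbf 1(\text{tail})$ of its edge. These weights are nonnegative, and they satisfy the branch equations because they form a coboundary. For the same reason, the surface they define has zero intersection number with every loop. So this surface is empty, and $\mathbf 1$ is constant on the connected graph $\Gamma(\B)$.

Thus every edge of $\Gamma(\B)$ lies on a directed cycle. Lifting powers of these cycles, the same is true in a finite cover. A connected graph with this property is strongly connected.
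\end{proof}

\subsection{Separability}

A subset $X\subset G$ is \emph{separable} if for each $g\notin X$ there is a normal subgroup $K$ of finite index with $g\notin XK$. A \emph{virtual fiber subgroup} of $G$ is a closed surface subgroup that has a finite index subgroup which is normal in a finite index subgroup of $G$.

\begin{theorem}\label{thm: subgroups}
\begin{enumerate}
\item A finitely generated subgroup of $G$ is either quasiconvex or a virtual fiber subgroup \cite{Ago04,CG,Can}.
\item Every finitely generated subgroup of $G$ is separable \cite{Ago13}.
\item The product $EP$ of two quasiconvex subgroups of $G$ is separable \cite{Ago13,Min}.
\end{enumerate}
\end{theorem}

Call a closed subset of $\wt M$ \emph{thin} if it is a finite union of sets, each invariant and cocompact under a finitely generated subgroup of infinite index in $G$. A finite union of lifts of incompressible surfaces is thin.

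\begin{lemma}\label{lemma: escape}
Let $Y\subset \wt M$ be thin and let $R>0$. Some finite cover of $M$ contains a point at distance greater than $R$ from the image of $Y$.
\end{lemma}

\begin{proof}
The closed $R$-neighbourhood of $Y$ lies in $E_1D\cup\dots\cup E_mD$, where $D$ is compact and each $E_j$ is finitely generated of infinite index. By Theorem \ref{thm: subgroups}(2), there is a normal subgroup $K$ of finite index with $[G:E_jK]>m\vol(D)/\vol(M)$ for all $j$. The image of $E_jD$ in $\wt M/K$ has volume at most $[E_jK:K]\vol(D)$, which is less than $\vol(\wt M/K)/m$. So these $m$ images do not cover $\wt M/K$.
\end{proof}

\subsection{A Helly property}

The first half of the next proof is the usual argument for the topological Helly theorem. The second half uses the dual graph.

\begin{proposition}\label{prop: helly}
Suppose that $\B$ is cooriented and carries no nonempty null-homologous surface. Let $\Pi_1,\Pi_2,\Pi_3$ be lifts of incompressible surfaces carried by $\B$, whose positive sides meet pairwise. Then, for every $R$, there is a point at distance greater than $R$ from the three planes that is on the positive side of all three or on the negative side of all three.
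\end{proposition}

\begin{proof}
We work with the preimage $\wt\B$ of $\B$ in $\wt M$. Its regions are disjoint from the planes. Moving forward along an interval, one can cross $\Pi_j$ only from the negative to the positive side.

We first find a region that is on the positive side of all three planes, or on the negative side of all three. If some point is on the negative side of all three, either it lies in a region or we can follow its interval backward to one. Otherwise, push the planes slightly backward along the intervals. The positive sides $U_1,U_2,U_3$ of the new planes are connected open sets that cover $\wt M$ and meet pairwise. Since $H_1(\wt M)=0$, the Mayer--Vietoris sequence shows that $(U_1\cup U_2)\cap U_3$ is connected. Hence the nonempty open sets $U_1\cap U_3$ and $U_2\cap U_3$ meet. From a common point we move forward, if necessary, to a region on the positive side of all three planes.

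Assume that the region found is on the positive side; in the other case, reverse all edges in what follows. Let $W$ be the set of all regions on the positive side of the three planes. No directed edge leaves $W$. The image of $W$ in a finite cover of $M$ has the same property, so by Lemma \ref{lemma: strongly connected} it contains every region of that cover. Let $\ell$ bound the lengths of the intervals, and apply Lemma \ref{lemma: escape} to $\Pi_1\cup\Pi_2\cup\Pi_3$ and $R+\ell$. The resulting cover has a point, lying in a region, at distance greater than $R$ from the image of the planes. This point has a preimage in a region belonging to $W$.
\end{proof}

\section{Fibered faces and their flows}\label{sec: flows}

Fix a fibered face $\sigma$, with a fiber $F$ and pseudo-Anosov monodromy $f$. Let $\phi$ be the suspension flow. By a theorem of Fried \cite{Fri}, a class lies in $C(\sigma)$ if and only if it is nonnegative on all closed orbits of $\phi$.

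\subsection{The orbit space}

Give $F$ the singular flat metric in which $f$ is affine. The universal cover $\wt F$ is a CAT(0) space whose boundary at infinity is a circle. We write $\wt M=\wt F\times\R$, so that the lifted orbits are the lines $\{w\}\times\R$. The group $G$ acts by
\[
g(w,t)=(gw,\,t+\deg g),
\]
where $\deg\colon G\to\Z$ has kernel $\pi_1(F)$. The action on $\wt F$ preserves geodesics and the two foliations, and the elements of degree $-1$ act as the lifts of $f$. The function $t$ is coarsely Lipschitz on $\wt M$, so the orbits are uniform quasigeodesics.

Let $z\in\wt F$ be a singular point, with cone angle $p\pi$ where $p\ge 3$. The $2p$ open half-leaves at $z$ are its \emph{prongs}. They are geodesic rays that contain no singular point. We label them $r_1,\dots,r_{2p}$ in cyclic order, with $r_k$ unstable for odd $k$ and stable for even $k$. The open region between $r_{k-1}$ and $r_k$ is the \emph{quadrant} $Q_k$, where $r_0=r_{2p}$. The stabiliser of $z$ is infinite cyclic, and we let $\gamma$ be its generator of positive degree. We call $z$ \emph{untwisted} if $\gamma$ preserves each prong.

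The \emph{outgoing ray} of a point $w$ of a prong is $\{w\}\times[0,\infty)$ if the prong is unstable, and $\{w\}\times(-\infty,0]$ if it is stable. We call $w$ \emph{generic} if its outgoing ray has dense image in every finite cover of $M$.

\begin{lemma}\label{lemma: generic}
\begin{enumerate}
\item Each prong contains uncountably many generic points.
\item The outgoing ray of a generic point contains points arbitrarily far from any given thin set.
\item The outgoing rays of distinct points of a prong have distinct endpoints in $\partial\mathbb H^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, consider an unstable prong $u$. Let $U$ be a nonempty open subset of a finite cover, and choose a regular closed orbit through $U$. The foliations of a pseudo-Anosov map are minimal, so the stable leaf of this orbit meets the image of every subarc of $u$. Hence the points of $u$ whose outgoing ray meets the preimage of $U$ form a dense open set. There are countably many finite covers, so (1) follows from Baire's theorem. Part (2) follows from Lemma \ref{lemma: escape}.

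For (3), let $w\ne w'$ be points of $u$. The flat distance between $\gamma^{-n}w$ and $\gamma^{-n}w'$ tends to infinity. Therefore so does the distance in $\wt M$ between $(w,t)$ and $(w',t)$ as $t\to\infty$. Since $t$ is coarsely Lipschitz, the two quasigeodesic rays are not at finite Hausdorff distance.
\end{proof}

\subsection{Dynamic blowups}

A \emph{dynamic blowup} of $\phi$, in the sense of Mosher \cite{Mos}, is a flow $\phi^\#$ on $M$ in which some singular orbits have been replaced by complexes of annuli. It comes with a map $\rho\colon M\to M$, homotopic to the identity, that sends oriented orbits onto oriented orbits, collapses the complexes back to the singular orbits, and is injective elsewhere. Let $\wt\rho$ be its equivariant lift. We identify prongs and quadrants, multiplied by $\R$, with their preimages under $\wt\rho$.

If $z$ is untwisted, then $\wt\rho^{\,-1}(\{z\}\times\R)$ is the product of $\R$ with a finite planar tree, possibly a point. It has the following structure.
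\begin{itemize}
\item Each vertex gives a $\gamma$-invariant orbit, a \emph{vertex line}. Each edge gives a \emph{strip}, whose orbits are all backward asymptotic to one boundary line and forward asymptotic to the other.
\item Each prong is attached to a vertex line. Its orbits are backward asymptotic to that line if the prong is unstable, and forward asymptotic if it is stable.
\item Each strip borders two different quadrants. The frontier of a quadrant consists of its stable prong, a directed chain of vertex lines and strips, and its unstable prong, in this order.
\end{itemize}

We need the strong form of Mosher's Transverse Surface Theorem, which applies to every taut representative of a class.

\begin{theorem}[Landry--Minsky--Taylor \cite{LMT}]\label{thm: LMT}
Every taut surface whose class is nonnegative on the closed orbits of $\phi$ is isotopic to a surface positively transverse to some dynamic blowup of $\phi$.
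\end{theorem}

\section{Chords at a singular orbit}\label{sec: chords}

Let $z$ be an untwisted singular point. For $j=1,2,3$, the set
\[
X_j=Q_j\cup\{z\}\cup Q_{j+3}
\]
separates $\wt F$ into two sectors. One of them is bounded by the unstable prongs of $Q_j$ and $Q_{j+3}$, and the other by their stable prongs. Define $\epsilon_j\colon \wt F-X_j\to\{0,1\}$ to be $1$ on the first sector and $0$ on the second. Table \ref{table} lists the values.

\begin{table}[h]
\centering
\begin{tabular}{ccccccccccccc}
\toprule
 & $Q_1$ & $r_1$ & $Q_2$ & $r_2$ & $Q_3$ & $r_3$ & $Q_4$ & $r_4$ & $Q_5$ & $r_5$ & $Q_6$ & rest of $\wt F-\{z\}$\\ \midrule
$\epsilon_1$ & $*$ & 1 & 1 & 1 & 1 & 1 & $*$ & 0 & 0 & 0 & 0 & 0\\
$\epsilon_2$ & 1 & 1 & $*$ & 0 & 0 & 0 & 0 & 0 & $*$ & 1 & 1 & 1\\
$\epsilon_3$ & 0 & 0 & 0 & 0 & $*$ & 1 & 1 & 1 & 1 & 1 & $*$ & 0\\ \bottomrule
\end{tabular}
\caption{The functions $\epsilon_j$. A star means that the function is undefined. Every column contains both a $0$ and a $1$.}\label{table}
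\end{table}

Let $u$ be an unstable prong and $s$ a stable prong at $z$. An element $c\in G$ is \emph{homoclinic of type $(u,s)$} if $u\cap c(s)\neq\emptyset$. The orbit over the intersection point then leaves $z$ along $u$ and approaches $cz$ along $c(s)$.

\begin{definition}[Chord]\label{def: chord}
An integral class $a\in C(\sigma)$ \emph{has the $j$-th chord at $z$} if $a(\gamma)=0$ and, for every pair $(u,s)$, there is a homoclinic element $c$ of type $(u,s)$ such that $a(c)$ has the same sign (positive, zero or negative) as $\epsilon_j(u)-\epsilon_j(s)$.
\end{definition}

The condition is preserved under taking positive multiples. It determines the coarse position of one lift of every taut representative.

\begin{lemma}\label{lemma: plane}
Let $S$ be a taut surface whose class $a$ has the $j$-th chord at $z$. There are a lift $\Pi$ of $S$ and a constant $R$ with the following property. If $w\notin X_j$ and $(w,t)$ is at distance greater than $R$ from $\Pi$, then $(w,t)$ is on the positive side of $\Pi$ if and only if $\epsilon_j(w)=1$.
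\end{lemma}

\begin{proof}
By Theorem \ref{thm: LMT}, we can isotope $S$ to a surface $S^\#$ positively transverse to a blowup $\phi^\#$. Let $\wt S^\#$ be its preimage in $\wt M$. Let $H\colon \wt M-\wt S^\#\to\Z$ be a locally constant function that increases by one across $\wt S^\#$. Then $H$ is nondecreasing along orbits, and $H(gy)=H(y)+a(g)$ for $g\in G$.

Since $a(\gamma)=0$, the vertex lines over $z$ cover closed orbits that miss $S^\#$. So they are at positive distance from $\wt S^\#$. For a prong $r$, write $H(r)$ for the value of $H$ on the vertex line to which $r$ is attached. If $c$ is homoclinic of type $(u,s)$, following the corresponding orbit gives
\begin{equation}\label{eq: homoclinic}
H(u)\le H(s)+a(c).
\end{equation}

Let $Q$ be a quadrant other than $Q_j$ and $Q_{j+3}$, with prongs $u$ and $s$. Then $\epsilon_j(u)=\epsilon_j(s)$, so \eqref{eq: homoclinic} gives $H(u)\le H(s)$. On the other hand, $H$ is nondecreasing along the directed chain of strips in the frontier of $Q$. Hence none of these strips meets $\wt S^\#$.

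For $j=1,2,3$ respectively, the pair $(u,s)=(r_5,r_2),(r_3,r_6),(r_1,r_4)$ has $\epsilon_j(u)<\epsilon_j(s)$. By \eqref{eq: homoclinic} we get $H(u)<H(s)$, so some strip $A$ meets a lift $\Pi^\#$ of $S^\#$. By the previous paragraph, $A$ borders $Q_j$ and $Q_{j+3}$.

An orbit can cross $\Pi^\#$ only from the negative to the positive side. So the initial line of $A$ is on the negative side, its final line is on the positive side, and each orbit inside $A$ crosses $\Pi^\#$ exactly once. Thus $\Pi^\#\cap A$ is a single properly embedded line. Now work backward from $A$ along the frontier of $Q_j$. Each earlier strip, and finally the stable prong, consists of orbits that are forward asymptotic to a vertex line on the negative side. So all these pieces lie on the negative side. In the same way, the later strips and the unstable prong lie on the positive side. The same holds for $Q_{j+3}$.

Each of the two halves of $\Pi^\#-A$ therefore starts in $Q_j$ or $Q_{j+3}$ and never meets the frontier of that quadrant. Hence $\wt\rho(\Pi^\#)\subset X_j\times\R$. Multiply either sector of $\wt F-X_j$ by $\R$ and take its preimage under $\wt\rho$. This set is connected, misses $\Pi^\#$, and contains a prong of $Q_j$. So it lies on the positive side of $\Pi^\#$ exactly when $\epsilon_j=1$ on the sector.

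Let $\Pi$ be the lift of $S$ corresponding to $\Pi^\#$. Both $\wt\rho$ and the lifted isotopy move points a bounded distance, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm: obstruction}
Let $S_1,S_2,S_3$ be taut surfaces such that $[S_j]$ has the $j$-th chord at $z$. A cooriented branched surface that carries all three also carries a nonempty null-homologous surface.
\end{theorem}

\begin{proof}
Suppose that $\B$ carries the three surfaces and no nonempty null-homologous one. Put the surfaces in carried position. Take lifts $\Pi_j$ and a common constant $R$ from Lemma \ref{lemma: plane}.

By Lemma \ref{lemma: generic}, there are points over each of $r_1$, $r_3$ and $r_5$ at distance greater than $R$ from the three planes. On these prongs, $(\epsilon_1,\epsilon_2,\epsilon_3)$ equals $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. So the positive sides of the planes meet pairwise.

Proposition \ref{prop: helly} now gives a point $(w,t)$, at distance greater than $R$ from the planes, that is on the positive side of all three or on the negative side of all three. This is an open condition, so we may assume $w\ne z$. By Lemma \ref{lemma: plane}, all the values $\epsilon_j(w)$ that are defined are equal. This contradicts Table \ref{table}.
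\end{proof}

\section{Chords in finite covers}\label{sec: covers}

The surface $F$ has genus at least two, so $f$ has a singular point. After passing to a cyclic cover of $M$, we assume that $f$ fixes this point and each of its prongs. Thus, throughout this section, $z$ is untwisted and $\deg\gamma=1$.

Here is the plan. We first build a singular surface in $M$ that has a lift lying over $X_j$. We then choose homoclinic elements in Schottky position with respect to the three lifts. Finally, we pass to a cover in which the homoclinic loops see only these lifts.

\subsection{Staircases}

Let $\Sigma\to M$ be a $\pi_1$-injective map of a closed connected oriented surface, with image subgroup $E$. A lift $\wt\Sigma\to\wt M$ is a proper map, so it defines an $E$-invariant locally finite $2$-cycle $\Pi$. We use the same letter for its image. A \emph{height function} for $\Pi$ is a function $h\colon\wt M-\Pi\to\Z$ such that $h(y')-h(y)$ is the intersection number of $\Pi$ with any path from $y$ to $y'$. It exists because $\wt M$ is simply connected, and it is unique up to a constant. An \emph{elevation} of $\Sigma$ to a finite cover $M'$ is a component of the pullback of $\Sigma$ to $M'$.

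\begin{proposition}\label{prop: staircase}
For $j=1,2,3$ there is a $\pi_1$-injective map $\Sigma_j\to M$ of a closed connected oriented surface, with a lift $\Pi_j$ and corresponding subgroup $E_j$, such that:
\begin{enumerate}
\item $E_j$ is quasiconvex and contains $\gamma$;
\item $\Pi_j\subset X_j\times\R$, and $\Pi_j$ has a $\gamma$-invariant height function $h_j$ with $h_j(w,t)=\epsilon_j(w)$ for all $w\notin X_j$;
\item every elevation of $\Sigma_j$ to a finite cover $M'$ represents a class in $C(\sigma')$.
\end{enumerate}
\end{proposition}

\begin{proof}
We fix $j$ and drop it from $\Sigma_j,\Pi_j,E_j,h_j$.

\smallskip
\emph{Two curves.} The ends of the prongs cut the circle $\partial\wt F$ into open arcs, one for each quadrant. Choose $g\in\pi_1(F)$ with one fixed point in the arc of $Q_j$ and the other in the arc of $Q_{j+3}$. The rays from $z$ to these points lie in $X_j$, and they make an angle greater than $\pi$ on both sides. Their union $L$ is therefore the only geodesic with these endpoints, and it is $g$-invariant.

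Let $L'=\gamma^{-1}L$, which is invariant under $g'=\gamma^{-1}g\gamma$. The map $\gamma^{-1}$ is the lift of $f$ fixing $z$, and it turns each ray of $L$ towards the unstable prong of its quadrant. These two unstable prongs are on the same side of $L$. So $L$ and $L'$ meet only at $z$, where they touch without crossing, and their four endpoints are distinct. Let $V\subset X_j$ be the closed region between them.

For large $m$, ping-pong on $\wt F$ shows that $L$ and $L'$ project to simple closed curves in $\wt F/\langle g^m,g'^m\rangle$ that meet only at the image of $z$. By Scott's theorem \cite{Sco}, their union embeds in a finite cover $F_1$ of $F$, say of degree $d$. Call the two curves $C,C'\subset F_1$.

\smallskip
\emph{The surface.} Push $C'$ slightly off $C$ and cut $F_1$ along both curves. We get a compact surface $F_0$ with four boundary circles and no disk components. Map $F_0$ to $F_1$ by undoing the push, which collapses one arc joining $C$ to $C'$, and then map it to the fiber $F\subset M$. The time-one flow carries the image of $C$ to that of $C'$, sweeping out an annulus covered by $L\times[0,1]$. Attach two copies of this annulus to $F_0$. One joins the left side of $C$ to the right side of $C'$, and the other joins the two remaining sides. This gives a closed oriented surface $\overline\Sigma\to M$ without sphere components. The two annuli cancel as chains, so
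\begin{equation}\label{eq: count}
[\overline\Sigma]=d[F],\qquad \chi(\overline\Sigma)=d\,\chi(F).
\end{equation}
Let $\Sigma$ be the component containing the collapsed arc. This arc closes up, through one of the annuli, to a loop in $\Sigma$ that represents $\gamma$.

\smallskip
\emph{Injectivity.} The preimages of $C$ and $C'$ in $\wt F$ are pairwise non-crossing lines. They cut $\wt F$ into \emph{tiles}, which are the images of the universal covers of the components of $F_0$. A tile is an intersection of closed half-planes, one for each of its boundary lines. Let $T\subset V$ be the tile that has both $L$ and $L'$ as boundary lines.

The plane $\wt\Sigma$ is a tree of \emph{treads}, which cover components of $F_0$, joined by \emph{risers}, which cover the annuli. Choose the lift $\wt\Sigma\to\wt M$ that sends a tread to $T\times\{0\}$. Under the projection to $\wt F$, each tread maps onto a $G$-translate of a tile, and each riser maps onto a line. Two treads joined by a riser project to opposite sides of its line. By induction along the tree, all the treads and risers beyond a given riser project into the closed half-plane on the far side of its line.

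In particular, distinct treads have projections with disjoint interiors. An element of the kernel of $\pi_1(\Sigma)\to G$ must then preserve each tread. So it lies in the fundamental group of a component of $F_0$, and it is trivial. Thus $\Sigma$ is $\pi_1$-injective, and $\gamma\in E$.

\smallskip
\emph{Proof of (2).} The treads $\gamma^n(T\times\{0\})$ and the risers $\gamma^n(L\times[0,1])$, for $n\in\Z$, form a chain lying over $X_j$. Every other piece of $\wt\Sigma$ projects into a translate by some $\gamma^n$ of the far half-plane of a boundary line of $T$ other than $L$ and $L'$. Such a half-plane lies in $V-\{z\}$. So $\Pi\subset X_j\times\R$, and near $(z,\frac12)$ the cycle $\Pi$ is the single riser $L\times[0,1]$.

A height function is therefore constant over each sector of $\wt F-X_j$, and the two constants differ by one. The flow crosses the treads positively, so the positive side of the riser is the one above $T\times\{0\}$. This side contains the unstable prongs of $Q_j$ and $Q_{j+3}$. Hence we can normalise $h$ to equal $\epsilon_j$ over the sectors. The function $h\circ\gamma-h$ is constant and vanishes over the sectors, so $h$ is $\gamma$-invariant.

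\smallskip
\emph{Proof of (1).} Suppose that $E$ is a virtual fiber subgroup. Then it contains all the conjugates of some power of $g$ by a finite index subgroup of $\pi_1(F)$. One of these conjugates, say $k$, has both fixed points in the arc of $Q_{j+1}$. For large $n$, the line $k^nL$ has its endpoints in that arc. But $k^nL$ is the projection of a riser, so it lies in $X_j$. This is a contradiction, and $E$ is quasiconvex by Theorem \ref{thm: subgroups}(1).

\smallskip
\emph{Proof of (3).} Let $e$ be the Euler class of the lifted fibration of $M'$. Let $\Sigma'$ be an elevation of any component of $\overline\Sigma$. Gabai proved that singular surfaces also bound the Thurston norm \cite[Corollary 6.18]{Gab}: we have $x([\Sigma'])\le-\chi(\Sigma')$. Together with Theorem \ref{thm: thurston}, this gives
\[
-\langle e,[\Sigma']\rangle\le x([\Sigma'])\le-\chi(\Sigma').
\]
Sum over all elevations of all components of $\overline\Sigma$. By \eqref{eq: count}, the left-hand and right-hand sums agree. So equality holds for each $\Sigma'$, and $[\Sigma']\in C(\sigma')$ by Theorem \ref{thm: thurston}.
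\end{proof}

\subsection{Homoclinic elements in Schottky position}

Fix a base point $o\in\wt M$ that lies on no $G$-translate of $\Pi_1\cup\Pi_2\cup\Pi_3$.

\begin{lemma}\label{lemma: schottky}
There are homoclinic elements $c_{us}$, one of each type $(u,s)$, and an element $q\in G$, with the following properties for $j=1,2,3$.
\begin{enumerate}
\item The elements $\gamma$, $q$ and $c_{us}$ freely generate a subgroup $P_0$, and $E_j\cap P_0=\langle\gamma\rangle$.
\item Let $g\in P_0-\langle\gamma\rangle$, and let $y$ be the first letter other than $\gamma^{\pm1}$ in its reduced word. Then $h_j(go)$ depends only on $y$. It equals $\epsilon_j(u)$ if $y=c_{us}$, and $\epsilon_j(s)$ if $y=c_{us}^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda\subset\partial\mathbb H^3$ be the union of the limit sets of the groups $E_j$. It contains the fixed points of $\gamma$. Since $E_j$ is quasiconvex, a quasigeodesic ray ending in its limit set stays within a bounded distance of $\Pi_j$. So, by Lemma \ref{lemma: generic}(2), the outgoing ray of a generic point ends outside $\Lambda$.

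List all the pairs $(u,s)$, repeating one of them once to account for $q$. For each entry of the list choose generic points $w^+\in u$ and $w^-\in s$. Let $\xi^\pm$ be the endpoints of their outgoing rays. By Lemma \ref{lemma: generic}(1) and (3), we can arrange that all these endpoints lie in distinct $\langle\gamma\rangle$-orbits. The group $\langle\gamma\rangle$ acts freely and properly discontinuously on the complement of its fixed points in $\overline{\mathbb H^3}$. So we can choose small closed half-spaces $D^\pm$ around the points $\xi^\pm$ such that all $\langle\gamma\rangle$-translates of all of them are pairwise disjoint, and miss $o$ and the three sets $\Pi_j$. The outgoing rays eventually enter these half-spaces, so
\begin{equation}\label{eq: sides}
h_j=\epsilon_j(u)\ \text{ on } D^+,\qquad h_j=\epsilon_j(s)\ \text{ on } D^-.
\end{equation}

Fix an entry of the list, and a small flow box in $M$ away from the singular orbits. Both outgoing rays visit this box infinitely often. So there are times $t_n\to+\infty$ and $t_n'\to-\infty$, and elements $c_n\in G$, such that $(w^+,t_n)$ and $c_n(w^-,t'_n)$ lie in the same lift of the box. The unstable plaque of the first point meets the stable plaque of the second along an orbit. Thus $c_n$ is homoclinic of type $(u,s)$.

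This orbit stays uniformly close to the orbit of $w^+$ before it enters the box, and to the orbit of $c_nw^-$ afterwards. So it passes uniformly close to $o$, to $(w^+,t_n)$ and to $c_no$, in this order. As orbits are uniform quasigeodesics, $c_no\to\xi^+$. In the same way $c_n^{-1}o\to\xi^-$. Hence $c_n(\mathbb H^3-D^-)\subset D^+$ for large $n$. Take such an element $c_n$ to be the generator $y$ for this entry, and put $D_y=D^+$ and $D_{y^{-1}}=D^-$.

Now let $g$ be a reduced word in $\gamma$ and these generators that begins with $\gamma^my$, where $y\ne\gamma^{\pm1}$. By induction on the length, $g$ sends every point outside all the translated half-spaces into $\gamma^mD_y$. Applied to $o$, this proves freeness. It also proves (2), by \eqref{eq: sides} and the $\gamma$-invariance of $h_j$. Applied to $\Pi_j$, it shows that $g\notin E_j$.
\end{proof}

\subsection{The cover}

\begin{proposition}\label{prop: cover}
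For every $n\ge 1$ there are a finite cover $M'$, singular points $z_1,\dots,z_n$ that are untwisted for $M'$, and integral classes $a_{ij}\in C(\sigma')$, for $1\le i\le n$ and $1\le j\le 3$, with the following property. For every function $J\colon\{1,\dots,n\}\to\{1,2,3\}$ and every $k$, the class
\[
a_J=\sum_{i=1}^n a_{iJ(i)}
\]
has the $J(k)$-th chord at $z_k$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ consist of $\gamma$ and the elements $c_{us}$. Let $P<P_0$ be generated by the elements $q^icq^{-i}$, for $1\le i\le n$ and $c\in\mathcal C$. It is finitely generated and free, hence quasiconvex by Theorem \ref{thm: subgroups}(1).

For $g\in G$ and $c\in\mathcal C$, put
\[
\iota_j(g,c)=h_j(gco)-h_j(go).
\]
This is the intersection number of $\Pi_j$ with the translate by $g$ of a fixed path from $o$ to $co$. It depends only on the coset $E_jg$. Since $E_j$ acts cocompactly on $\Pi_j$, it is nonzero for only finitely many cosets.

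Each set $E_jq^{-i}Pq^k$ is a right translate of a product of two quasiconvex subgroups, so it is separable by Theorem \ref{thm: subgroups}(3). Hence there is a normal subgroup $K$ of finite index with the following property, for all $1\le i,k\le n$, all $j$ and all $c\in\mathcal C$. If a coset $E_jg$ with $\iota_j(g,c)\neq0$ meets $q^{-i}Pq^kK$, then it meets $q^{-i}Pq^k$.

Let $G'=PK$ and $M'=\wt M/G'$. Let $z_i=q^iz$, and use $q^i$ to label its prongs. Its stabiliser is generated by $q^i\gamma q^{-i}\in G'$, so it is untwisted for $M'$. The element $q^ic_{us}q^{-i}\in G'$ is homoclinic at $z_i$, of type $(u,s)$. Let $a_{ij}$ be the class of the elevation of $\Sigma_j$ covered by $q^i\Pi_j$. It lies in $C(\sigma')$ by Proposition \ref{prop: staircase}(3).

The preimage of this elevation in $\wt M$ is the sum of the $G'$-translates of the cycle $q^i\Pi_j$. Therefore
\[
a_{ij}(q^kcq^{-k})=\sum \iota_j(g,c),
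\]
where the sum is over the cosets $E_jg$ that meet $q^{-i}G'q^k=q^{-i}Pq^kK$. By the choice of $K$, we may sum only over cosets with a representative $g\in q^{-i}Pq^k\subset P_0$.

For such $g$, Lemma \ref{lemma: schottky}(2) and the $\gamma$-invariance of $h_j$ give $\iota_j(g,\gamma)=0$. They also give $\iota_j(g,c_{us})=0$ unless $g\in\langle\gamma\rangle$ or $g\in\langle\gamma\rangle c_{us}^{-1}$. The exponent sum of $q$ in $g$ is $k-i$, so these two cases occur only when $i=k$. When $i=k$ both occur, and by Lemma \ref{lemma: schottky}(1) they give exactly two cosets. These contribute $\epsilon_j(u)-h_j(o)$ and $h_j(o)-\epsilon_j(s)$. We conclude that
\[
a_{ij}(q^k\gamma q^{-k})=0,\qquad
a_{ij}(q^kc_{us}q^{-k})=
\begin{cases}
\epsilon_j(u)-\epsilon_j(s) & \text{if } i=k,\\
0 & \text{if } i\ne k.
\end{cases}
\]
Since $C(\sigma')$ is a convex cone, it contains $a_J$. The proposition now follows from Definition \ref{def: chord}.
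\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Choose $n$ with $(3/2)^n>N$, and take the cover given by Proposition \ref{prop: cover}. Let $\B\subset M'$ be a taut branched surface. Every surface it carries is taut, and in particular is not null-homologous.

Apply Theorem \ref{thm: obstruction} in $M'$ at the point $z_k$. It shows that, for some $j_k\in\{1,2,3\}$, no class carried by $\B$ has the $j_k$-th chord at $z_k$. So if $\B$ carries a positive multiple of $a_J$, then $J(k)\neq j_k$ for every $k$. This leaves at most $2^n$ of the $3^n$ functions $J$. As $N2^n<3^n$, no family of $N$ taut branched surfaces spans $\sigma'$.

For the last assertion, consider the classes given by nonnegative real weights on a branched surface. They form a closed rational polyhedral cone, and each integral class in it has a carried multiple. The rays through fibers are dense in $C(\sigma')$. So a finite family that carries a multiple of every fiber in $C(\sigma')$ spans $\sigma'$.
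\end{proof}

\section{Previous work on spanning branched surfaces}\label{sec: previous}

\subsection{Transverse flows and veering triangulations}

Mosher's construction \cite{Mos} requires every class on the face to be positive on the singular orbits. A class with a chord vanishes on one of them, so his hypothesis excludes chords altogether.

Landry \cite{Lan18} starts from Agol's veering triangulation of the complement of the singular orbits \cite{Ago11}, and extends the resulting branched surface over the missing solid tori. His hypothesis allows two exceptional vertex classes for each solid torus, and Theorem \ref{thm: main} shows that it cannot simply be dropped. By Table \ref{table}, the three classes $a_{11},a_{12},a_{13}$ of Proposition \ref{prop: cover} are linearly independent. They vanish on a closed orbit, whereas the fiber does not. So our examples have $b_1\ge4$, in agreement with Landry's result for $b_1\le 3$.

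\subsection{The maw dual graph}

Let $\B$ be a cooriented branched surface with generic branching locus, whose exterior is a union of product balls. Cigna weights each edge of $\Gamma(\B)$ by the maw Euler characteristic of its sector. The result is a $1$-cycle $\Gamma_m(\B)$, dual to the Euler class of any fully carried foliation, and it satisfies $\langle[\Gamma_m(\B)],[S]\rangle=\chi(S)$ for every carried surface $S$ \cite[Theorem 1.2 and Section 7]{Cig}.

Suppose that $\B$ fully carries a taut foliation. Then $\Gamma(\B)$ is strongly connected \cite[Lemma 7.1]{Cig}. Moreover, an integral class is carried by $\B$ if and only if it is nonnegative on the directed cycles of $\Gamma(\B)$, and carried surfaces are norm-minimising \cite[Theorem 7.3]{Cig}. One might hope to choose $\B$ so that its directed cycles span the same cone as the closed orbits of a given suspension flow. This is not always possible.

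\begin{corollary}\label{cor: cycles}
Let $M'$ be given by Theorem \ref{thm: main}. Let $\B\subset M'$ be a cooriented branched surface with generic branching locus, whose exterior is a union of product balls, and which fully carries a taut foliation. Then some directed cycle of $\Gamma(\B)$ lies outside the cone in $H_1(M';\R)$ spanned by the closed orbits of the suspension flow.
\end{corollary}

\begin{proof}
Every edge of $\Gamma(\B)$ lies on a directed cycle, so $\B$ carries no nonempty null-homologous surface. Since carried surfaces are norm-minimising, $\B$ is taut. If all directed cycles lay in the cone spanned by the closed orbits, every class of $C(\sigma')$ would be nonnegative on them. Then $\B$ would span $\sigma'$, contradicting Theorem \ref{thm: main}.
\end{proof}

\begin{remark}
If the exterior of $\B$ is a union of product balls, the null-homologous surface of Theorem \ref{thm: obstruction} has Euler characteristic zero, because $\Gamma_m(\B)$ is a cycle. So the obstruction does not show up in any count of Euler characteristics. It is detected by the directions of the edges of the dual graph, rather than by their weights.
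\end{remark}

\end{document}
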